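# A short proof of the Lou–Farnoud bound for deduplication with random substitutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lou and Farnoud bounded the output length of variable-length deduplication on a stream of randomly edited copies. We give a one-page, self-contained proof of their theorem, which also replaces their constants 12 and 4 by 1 and 1. Their bound for adaptive fixed-length deduplication follows at once. In a separate section, the same method gives the exact asymptotic rate. It shows that variable-length deduplication, with the best marker length, exceeds the entropy by a factor $\Theta(\log(1/\delta))$ at edit probability $\delta$. This answers their question on order optimality in the negative.

## 1. Setting and results

Logarithms are to base 2. Write $H(\gamma,\delta)=-\gamma\log\delta-(1-\gamma)\log(1-\delta)$ and $H(\delta)=H(\delta,\delta)$.

**The source** [1]. Fix $0<\delta<\frac12$, $k_1>0$ and $0<k_2<1$. Let $B\to\infty$, with $A\le B^{1-k_2}$ and $L=\Theta(B^{k_1})$. Draw $A$ independent lengths from a distribution on the integers of $[L/2,2L]$ with mean $L$. Let $X_1,\dots,X_A$ be independent uniform binary strings of these lengths.

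Independently for $b=1,\dots,B$, choose a uniform index $J_b\in\{1,\dots,A\}$, and form the *block* $Y_b$ by flipping each bit of $X_{J_b}$ independently with probability $\delta$. The stream is $s=Y_1\cdots Y_B$, and $H(s)$ is its entropy. Note that $\mathbb E|s|=BL$ and $|s|\le 2BL$.

**The algorithm** [1, 2]. Variable-length deduplication (VLD) reads $s$ from left to right and ends the current *chunk* as soon as it contains the marker $0^M$. Any remainder is the last chunk.

The output starts with an $O(\log B)$-bit prefix-free encoding of $|s|$. Each chunk is then encoded by a flag bit, followed by one of two things:

- If the chunk is *new*, it is written out and added to a dictionary.
- If it is *repeated*, a pointer of $\lceil\log d\rceil$ bits is written, where $d$ is the current dictionary size.

Let $\mathcal L$ be the output length. Throughout, put
$$m=B/A,\qquad p=2^{-M-1},\qquad \kappa=(1+k_1)/k_2 .$$
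Then $B^{k_2}\le m\le B$ and $\log(BL)/\log m\le\kappa+o(1)$. All asymptotics in $B$ are for fixed $\delta$.

### Previous results

Niesen [2] introduced the model without edits and formalized the algorithm. The main theorem of Lou and Farnoud is the following.

**Theorem LF** [1, Theorem 18]. *Let $\gamma\in(\delta,\frac12)$, $2^M=\Theta(\log m)$ and $c=p\log m/H(\gamma,\delta)$. Then*
$$\mathbb E\mathcal L\le\bigl(12(1+c)e^{-c}+4\kappa H(\gamma,\delta)\,c\bigr)BL\,(1+o(1)).$$

The only proof I know of is the original one. It sums, over all possible chunks, the probability that the chunk enters the dictionary. This requires:

- an inductive enumeration of run-length-limited strings (Lemma 1 of [1]);
- estimates of a binomial sum and of occurrence probabilities (Lemmas 3, 10 and 11);
- conditioning on a concentration event for the numbers of copies;
- Niesen's estimates for chunks at block boundaries;
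- a split into three length ranges, and the asymptotics of two series.

Lou and Farnoud also show that $\mathbb E\mathcal L/BL$ is asymptotically at least a small absolute constant when $2^M/\log B$ tends to $0$ or $\infty$. They ask whether VLD comes within a factor of $H(s)$ that is independent of $\delta$. This is still listed as open in [3].

### What is new

The main contribution is the proof, in Section 2, of the following stronger form of Theorem LF.

**Theorem 1.** *Fix $h>H(\delta)$. Let $2^M=\Theta(\log m)$ and $c=p\log m/h$. Then*
$$\frac{\mathbb E\mathcal L}{BL}\le(1+c)e^{-c}+p\log(BL)+o(1)\le(1+c)e^{-c}+\kappa hc+o(1).$$

To obtain Theorem LF, take $h=H(\gamma,\delta)$, which exceeds $H(\delta)$ by $(\gamma-\delta)\log\frac{1-\delta}{\delta}$. Since $c=\Theta(1)$, the additive error can be written as a factor $1+o(1)$.

The proof never asks whether a given string enters the dictionary. Instead it treats the edits and the marker separately. Short dictionary entries are negligible because *all* distinct short substrings of $s$ are negligible, and this does not involve the marker. Long chunks are paid for in full, and this does not involve the edits. Both estimates are first-moment counts of windows.

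Section 3, which Theorem 1 does not use, finds the exact rate and answers the open question.

**Credit.** The cutoff $\log m/h$ and the sum $\sum_e\min(1,mP(e))$ below appear in [1]. The bound $\min(1,x)\le x^\rho$ is Gallager's device [4], and recurrence (2) belongs to the classical theory of runs [5]. Counts of distinct substrings were used to analyze Lempel–Ziv compression in [6].

## 2. Proof of Theorem 1

An *$n$-window* is an interval of $n$ consecutive positions of $s$. It is *inner* if it lies within one block. At most $nB$ positions fail to start an inner $n$-window. Given the lengths and the indices $J_b$, the content of each inner window is uniform. So for every $S\subseteq\{0,1\}^n$,
$$\mathbb E\,\#\{n\text{-windows with content in }S\}=BL\,|S|\,2^{-n}+O(nB).\tag{1}$$

**Lemma 2 (short substrings).** *Fix $h>H(\delta)$ and let $n=\lceil\log m/h\rceil$. The distinct substrings of $s$ of length at most $n$ have expected total length $o(BL)$.*

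*Proof.* The function $\varphi(t)=\log\bigl(\delta^{1-t}+(1-\delta)^{1-t}\bigr)$ has $\varphi(0)=0$ and $\varphi'(0)=H(\delta)$. So we can fix $t\in(0,1)$ with $0<\varphi(t)<th$.

Let $j\le n$. The content of an inner $j$-window is determined by the index $a$ of its source string, its offset $i\le2L$, and its flip pattern $e\in\{0,1\}^j$. Let $P(e)$ be the probability of that pattern. By a union bound over the blocks, a given triple $(a,i,e)$ occurs with probability at most $\min(1,mP(e))\le(mP(e))^{1-t}$. Hence the expected number of distinct substrings of length $j$ is at most
$$jB+2AL\sum_e(mP(e))^{1-t}=jB+2BL\,m^{-t}2^{j\varphi(t)}\le nB+O\bigl(BL\,m^{\varphi(t)/h-t}\bigr).$$
This is $O(B^{1-\alpha}L)$ for some $\alpha>0$. Multiplying by $j$ and summing over $j\le n$ costs only a factor $n^2=O(\log^2B)$. ∎

Call a string *free* if it does not contain $0^M$, and *closing* if it has the form $u10^M$ with $u$ free.

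**Lemma 3 (long chunks).** *For $n>M$, the chunks longer than $n$ have expected total length at most*
$$BL\,(1+pn)\,e^{-p(n-2M-1)}+O(n^2B).$$

*Proof.* Let $q_j$ be the probability that $j$ uniform bits are free. For $j>M$, the first marker ends at bit $j$ exactly when the first $j$ bits are closing. Thus
$$q_{j-1}-q_j=p\,q_{j-M-1}\ge p\,q_{j-1},\tag{2}$$
and so $q_j\le e^{-p(j-M)}$ for all $j\ge0$.

Let $F_n$ and $G_n$ be the numbers of free and of closing $n$-windows. In a chunk $z$ longer than $n$, the $|z|-n$ windows that avoid its last bit are free. Its final window is closing, unless $z$ is the last chunk. Therefore
$$\sum_{|z|>n}|z|\le F_n+n(G_n+1).$$
By (1), the right side has mean $BL(q_n+np\,q_{n-M-1})+O(n^2B)$. Apply the bound on $q_j$. ∎

*Proof of Theorem 1.* Here $p=\Theta(1/\log B)$ and $M=O(\log\log B)$. Let $C$ be the number of chunks. Apart from the first and last, each chunk either ends in $10^M$, or equals $0^M$ and so completes an occurrence of $0^{2M}$. By (1),
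$$\mathbb EC\le BL(p+4p^2)+O(MB)=(1+o(1))\,pBL.\tag{3}$$
A flag and a pointer together take at most $\log(BL)+3$ bits. So flags and pointers cost at most $BL\,(p\log(BL)+o(1))$ bits in expectation.

It remains to pay for writing out the new chunks. Let $n=\lceil\log m/h\rceil$, so that $pn=c+o(1)$. New chunks of length at most $n$ are distinct substrings of $s$, so their expected cost is $o(BL)$ by Lemma 2. Longer chunks have expected cost at most $BL\,((1+c)e^{-c}+o(1))$ by Lemma 3.

Adding these costs and the header gives the first inequality. The second follows from $p\log(BL)=hc\log(BL)/\log m$. ∎

### The fixed-length theorem

Lemma 2 also gives [1, Theorem 8]. There, all source strings have length $L$. Each block is cut into chunks of length $n=\lceil\log m/H(\gamma,\delta)\rceil$ and a shorter remainder, and the chunks are encoded as above. Call the output length $\mathcal L_{AF}$.

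There are at most $B(L/n+1)$ chunks, and none is longer than $n$. So
$$\mathbb E\mathcal L_{AF}\le B(L/n+1)(\log(BL)+3)+o(BL)\le(\kappa H(\gamma,\delta)+o(1))BL.$$

Given the source strings and the indices, $s$ has conditional entropy $H(\delta)BL$. Those data themselves have entropy at most $A(2L+1)+B\log A$. Hence, for any length distribution and as in [1],
$$H(s)=(H(\delta)+o(1))BL.\tag{4}$$
The code is prefix-free, so we obtain the statement of that theorem:
$$1\le\frac{\mathbb E\mathcal L_{AF}}{H(s)}\le\kappa\,\frac{H(\gamma,\delta)}{H(\delta)}\,(1+o(1)).$$

## 3. The exact rate

Put
$$\ell=\max\Bigl\{\log(BL),\ \frac{\log m}{H(\delta)}\Bigr\}=\Theta(\log B),\qquad x=p\ell .$$

**Theorem 4.**

(i) *If $2^M=\Theta(\log B)$, then*
$$\frac{\mathbb E\mathcal L}{BL}=(1+x)e^{-x}+(1-e^{-x})\,p\log(BL)+o(1).$$

(ii) *If $2^M/\log B$ tends to $0$ or to $\infty$, then $\mathbb E\mathcal L\ge(1-o(1))BL$.*

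**Corollary 5.** *Let $y=1+\ln(1/H(\delta))$. Then*
$$y\le\liminf_{B\to\infty}\min_M\frac{\mathbb E\mathcal L}{H(s)}\le\limsup_{B\to\infty}\min_M\frac{\mathbb E\mathcal L}{H(s)}\le(1+2\kappa)\,y.$$

Since $y\sim\ln(1/\delta)$ as $\delta\to0$, VLD is not order optimal.

The key fact is that $\ell$ is a sharp threshold between repeated and new chunks.

**Lemma 6.** *Fix $\varepsilon\in(0,1)$. For any rule that cuts $s$ into chunks:*

(a) *new chunks of length at most $(1-\varepsilon)\ell$ have expected total length $o(BL)$;*

(b) *repeated chunks longer than $(1+\varepsilon)\ell$ have expected total length $O(B^{1-\alpha}L)$ for some $\alpha>0$.*

*Proof.* (a) If $\ell=\log(BL)$, then all binary strings of length at most $(1-\varepsilon)\ell$ together have length $o(BL)$. Otherwise apply Lemma 2 with $h=H(\delta)/(1-\varepsilon)$.

(b) Let $n=\lceil(1+\varepsilon/2)\ell\rceil$. Let $R$ be the number of $n$-windows whose content occurs in an earlier window. A repeated chunk $z$ longer than $(1+\varepsilon)\ell$ contains $|z|-n+1=\Omega(|z|)$ such windows, so it suffices to bound $\mathbb ER$.

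Now $R$ is the number of $n$-windows minus the number of distinct contents. It is therefore at most $nB$ plus the number of inner windows that match another inner window. Condition on the lengths and on $J_b=a$, and consider the inner window at offset $i$ of block $b$. Call $(a,i)$ its *origin*.

*Same origin.* A match needs another block with index $a$ and the same flip pattern at this offset. For $0<t<1$, this has probability at most
$$\sum_eP(e)\min(1,mP(e))\le m^t\,2^{n\varphi(-t)}.$$
We have $\varphi(-t)=-tH(\delta)+O(t^2)$ and $nH(\delta)\ge(1+\varepsilon/2)\log m$. So the bound is $B^{-\Omega(1)}$ for a small fixed $t$.

*Different origin.* Condition also on all indices and flips. A match with a window of origin $(a',i')\ne(a,i)$ prescribes the $n$ values
$$X_a[i+j]\oplus X_{a'}[i'+j],\qquad 0\le j<n.$$
Each involves a source bit that is absent from the preceding ones, so the match has probability $2^{-n}$. A union bound over the other windows gives $2BL\,2^{-n}=B^{-\Omega(1)}$.

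Summing over the inner windows gives $\mathbb ER\le nB+2BL\cdot B^{-\Omega(1)}$, as required. ∎

We also use the fact that **every occurrence of $10^M$ ends a VLD chunk**. Indeed, a cut must be preceded by $M$ zeros, so none falls inside the occurrence.

### Proof of Theorem 4(i)

*Step 1: chunk lengths.* The fact just noted, with (1) and (3), gives $\mathbb EC=(1+o(1))pBL$. We claim that for $n=\Theta(\log B)$,
$$\mathbb E\sum_{|z|>n}1=pBL\,(e^{-pn}+o(1)),\qquad \mathbb E\sum_{|z|>n}|z|=BL\,((1+pn)e^{-pn}+o(1)).\tag{5}$$

Every decrement $q_{j-1}-q_j$ is at most $2^{-M}=2p$. So for $j>M$ we have $q_{j-M-1}\le q_{j-1}+2Mp$, and (2) gives
$$q_j+2Mp\ge(1-p)(q_{j-1}+2Mp).$$
As $q_M=1-2p$, it follows that $q_j\ge(1-p)^{j-M}-2Mp$. Together with the earlier upper bound, this shows that $q_j=e^{-pj}+o(1)$ for $j=\Theta(\log B)$.

The last $n+1$ bits of a free or closing $(n+M)$-window lie in one chunk, since a cut between them would put a marker inside the window before its last bit. A chunk $z$ longer than $n$ arises in this way from at most $|z|-n$ free windows and at most one closing window. Combining this with the proof of Lemma 3,
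$$G_{n+M}\le\sum_{|z|>n}1\le G_n+1,\qquad F_{n+M}\le\sum_{|z|>n}(|z|-n)\le F_n .$$
Now (1) gives (5).

*Step 2: new chunks.* The exceptional chunks in Lemma 6 have expected total length $o(BL)$. All but $O(\sqrt B)$ of them are longer than $\frac12\log B$, since new chunks are distinct. So their expected number is $o(pBL)$.

Apply (5) with $n=\lfloor(1\pm\varepsilon)\ell\rfloor$ and let $\varepsilon\to0$. The new chunks have expected total length $BL((1+x)e^{-x}+o(1))$ and expected number $pBL(e^{-x}+o(1))$. Hence the expected number of pointers is $pBL(1-e^{-x}+o(1))$.

*Step 3: pointer lengths.* Let $n=\lceil2\ell\rceil$. Each block starts with $\lfloor L/(2n+2M)\rfloor$ disjoint $(n+M)$-windows. Within the block they are independent, and each is closing with probability $pq_{n-1}=\Omega(1/\log B)$.

By the Chernoff bound, a binomial variable of mean $\mu$ is below $\mu/2$ with probability at most $e^{-\mu/8}$. So, except with superpolynomially small probability, $\Omega(L/\log^2B)$ chunks longer than $2\ell$ end in every block. Then $\Omega(BL/\log^3B)$ of them end in the first $B'=\lceil B/\log B\rceil$ blocks. By Lemma 6(b) and Markov's inequality, at least half of these are new, except with probability $B^{-\Omega(1)}$.

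Outside these failure events, every later pointer has $\log(BL)+O(\log\log B)$ bits. At most $2B'L/M=o(pBL)$ chunks end in the first $B'$ blocks, and the failure events contribute $o(BL)$ bits in expectation. So the pointers have expected cost $BL((1-e^{-x})p\log(BL)+o(1))$. The flags and the header cost $o(BL)$. ∎

### Proof of Theorem 4(ii)

*Suppose $2^M/\log B\to\infty$.* The markers that end chunks are disjoint, so fewer than $B$ of them cross a block boundary. Hence $\mathbb EC\le2pBL+B=o(BL/\log B)$. Chunks of length at most $2\ell$ therefore have expected total length $o(BL)$. By Lemma 6(b), all but $o(BL)$ of the remaining bits, in expectation, are written out.

*Suppose $2^M/\log B\to0$.* Let $r=\lfloor\frac12\log L\rfloor$. Considering disjoint windows, the probability that $Y_1$ misses some $r$-bit string is at most
$$2^r\exp\bigl(-2^{-r}\lfloor L/(2r)\rfloor\bigr)=o(1).$$
If it misses none, it contains $10^Mu10^M$ for every free $u$ with $|u|\le r'=r-2M-2$. Each such $u10^M$ then enters the dictionary.

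This gives at least $2^n$ entries, where $n$ is chosen as follows:

- If $M=1$, take $n=\lfloor\log r'\rfloor$, using the strings $u=1^j$.
- If $M\ge2$, take $n=\lfloor r'/2\rfloor$, using concatenations of $01$ and $11$.

From then on, each chunk of length at most $n$ costs at least its own length. In both cases $pn\to\infty$ and $n=O(\log B)$. By Lemma 3, the longer chunks have expected total length $o(BL)$. The first block and the failure event also account for $o(BL)$ input bits in expectation. ∎

### Proof of Corollary 5

Let $\eta=H(\delta)$. By (4), it suffices to compare $\mathbb E\mathcal L/BL$ with $\eta y$.

For the lower bound, take any sequence of marker lengths. By passing to subsequences, assume that $2^M/\log B$ converges in $[0,\infty]$. If the limit is $0$ or $\infty$, use Theorem 4(ii) and $\eta y\le1$. Otherwise use Theorem 4(i) and $\log(BL)\ge\eta\ell$. Up to $o(1)$, the rate is at least
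$$(1+x)e^{-x}+\eta x(1-e^{-x})\ge e^{-x}+\eta x\ge\eta y,$$
since $e^{-x}+\eta x$ is minimized at $x=\ln(1/\eta)$.

For the upper bound, fix $h>\eta$ and choose $M$ so that $y\le c<2y$ in Theorem 1. Then
$$(1+c)e^{-c}\le(1+y)\eta/e\le\eta y\qquad\text{and}\qquad\kappa hc\le2\kappa hy.$$
Let $h\downarrow\eta$. ∎

## References

1. H. Lou and F. Farnoud, *Data deduplication with random substitutions*, IEEE Trans. Inform. Theory 68 (2022); arXiv:2107.00490.
2. U. Niesen, *An information-theoretic analysis of deduplication*, IEEE Trans. Inform. Theory 65 (2019); arXiv:1701.04451.
3. S. Motamen, H. Lou and F. Farnoud, *Asymptotic analysis of data deduplication under a constant edit model*, arXiv:2611.09842 (2026).
4. R. G. Gallager, *A simple derivation of the coding theorem and some applications*, IEEE Trans. Inform. Theory 11 (1965), 3–18.
5. W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. I, 3rd ed., Wiley, 1968, Chapter XIII.
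6. S. Raskhodnikova, D. Ron, R. Rubinfeld and A. Smith, *Sublinear algorithms for approximating string compressibility*, arXiv:0706.1084 (2007).
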